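\documentclass[11pt,a4paper,twoside]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{note}[theorem]{Note}

\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\II}{\mathfrak{I}}
\newcommand{\SU}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\intr}{int}

\begin{document}

\title{\bf On illuminating 1-symmetric convex bodies\\ with a product set of directions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\small
In \cite{SV} Sun and Vritsiou proved that, for $n\gs 3$, every 1-symmetric convex body in $\R^n$ other than a cube is illuminated by $2^n-2$ directions which come in opposite pairs. We give a short, self-contained proof. For small $\delta>0$, the vectors in $\{1\}\times\{-\delta,2\}^{n-1}$ and their negatives illuminate all 1-symmetric bodies at once, and the direction needed at a boundary point can be read off one coordinate at a time. If the body is not a cube, two of the pairs can be merged into one. Repeating the merger lowers the bound to $3\cdot 2^{n-2}$.
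\end{abstract}

\section{Introduction}\label{sec:intro}

Consider a \emph{convex body} $K\subset\R^n$, that is, a compact convex set which has interior points. A non-zero vector $d$, or \emph{direction}, \emph{illuminates} a point $x\in\partial K$ if $x+td\in\intr K$ for some $t>0$. A set of directions illuminates $K$ if its members together illuminate all of $\partial K$, and the least size of such a set is the \emph{illumination number} $\II(K)$. The central question about this number goes back to \cite{Boltyanski,Hadwiger}.

\bigskip

\noindent{\bf The Hadwiger-Boltyanski Illumination Conjecture.} Parallelepipeds, which need $2^n$ directions, are the only convex bodies $K\subset\R^n$ with $\II(K)\gs 2^n$.
{\let\thefootnote\relax
\footnotetext{\emph{Keywords:} illumination, 1-symmetric convex body, outer normal, X-ray number}
\footnotetext{\emph{2020 Mathematics Subject Classification:} 52A40, 52A37 (Primary); 52A20 (Secondary)}}

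\bigskip

The history of the problem is told in the survey \cite{BK}. The planar case is due to Levi \cite{Levi}; for dimension 3 see Lassak's paper \cite{Lassak} on centrally symmetric bodies and the recent preprint \cite{AHZ}. In general dimension, Gorodzha \cite{Gorodzha} has recently obtained $\II(K)=O(2^n n\log n)$. The classes in which the conjecture is known include:
\begin{itemize}
\item bodies sufficiently close to the cube, by Livshyts and Tikhomirov \cite{LT};
\item bodies in $\R^3$ and $\R^4$ which are symmetric about all coordinate hyperplanes, by Sun and Vritsiou \cite{SV-unc}.
\end{itemize}

This paper concerns \emph{1-symmetric} convex bodies, namely those invariant under all permutations and all sign changes of the coordinates. Tikhomirov \cite{Tikhomirov} proved the conjecture for them in sufficiently high dimensions. Sun and Vritsiou \cite{SV} then showed, for every $n\gs 3$, that $2^n-2$ directions suffice unless the body is a cube, and that these can be taken in opposite pairs. Building on their construction, Rotem, Schejter and Slomka \cite{RSS} obtained the bound $3\cdot 2^{n-2}+1$, without opposite pairs. This is better for $n\gs 4$ and weaker for $n=3$. They also announce a bound of the form $(1+o(1))2^{n-1}$.

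Our aim is a simpler proof of the theorem of Sun and Vritsiou. The statements, and an account of what is borrowed and what is new, are in Subsection \ref{subsec:compare}.

\section{Preliminaries, and statements of the results}\label{sec:prelims}

Let $[n]=\{1,\ldots,n\}$, let $e_1,\ldots,e_n$ be the standard basis of $\R^n$, and put $\one=e_1+\cdots+e_n$. For $x\neq 0$ we write, as in \cite{SV},
\[
M_x=\{i\in[n]: |x_i|=\|x\|_\infty\}.
\]
Dilating a body does not change its illuminating sets. We therefore work in the class $\SU^n$ of 1-symmetric convex bodies $\B\subset\R^n$ whose norm satisfies $\|e_i\|_\B=1$, and we set
\[
\rho_\B=\|\one\|_\B .
\]
Every $\B\in\SU^n$ satisfies $\rho_\B^{-1}[-1,1]^n\subseteq\B\subseteq[-1,1]^n$. Thus $\rho_\B$ is the geometric distance from $\B$ to the cube, and $\rho_\B>1$ unless $\B=[-1,1]^n$.

An \emph{outer normal} of a convex body $K$ at $x\in\partial K$ is a vector $u\neq 0$ with $\langle y,u\rangle\ls\langle x,u\rangle$ for all $y\in K$. We use the following standard test.

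\medskip

\noindent{\bf Criterion A.} If $\langle d,u\rangle<0$ for every outer normal $u$ at $x$, then $d$ illuminates $x$.

\medskip

Indeed, if the ray $\{x+td:t\gs 0\}$ misses $\intr K$, then a hyperplane separating it from $K$ gives an outer normal $u$ at $x$ with $\langle d,u\rangle\gs 0$.

Now let $u$ be an outer normal of $\B\in\SU^n$ at $x$. Changing the sign of $x_i$ gives a point of $\B$, so
\begin{equation}\label{eq:sign}
u_ix_i\gs 0,\qquad\text{and hence}\qquad d_iu_i=-|d_i||u_i|\quad\text{whenever } d_ix_i<0 .
\end{equation}

\begin{lemma}\label{lem:weight}
Let $\B\in\SU^n$ and $x\in\partial\B$. Then $x$ is illuminated by every $d$ which satisfies
\[
{\rm (S)}\quad d_ix_i<0\ \text{ for all } i\in M_x,
\qquad\qquad
{\rm (W)}\quad \sum_{j\notin M_x}|d_j|<\sum_{i\in M_x}|d_i| .
\]
\end{lemma}

\begin{proof}
Let $u$ be an outer normal at $x$, and let $i\in M_x$, $j\notin M_x$. Exchange the $i$-th and $j$-th coordinates of $x$, and then give all coordinates the signs of $u$. The resulting point $y$ lies in $\B$, so by \eqref{eq:sign}
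\[
0\ls\langle x-y,u\rangle=(|x_i|-|x_j|)(|u_i|-|u_j|).
\]
Hence $|u_j|\ls t:=\min_{i\in M_x}|u_i|$ for all $j\notin M_x$, and (S) gives
\[
\langle d,u\rangle\ls-\sum_{i\in M_x}|d_i||u_i|+t\sum_{j\notin M_x}|d_j| .
\]
If $t>0$, the right-hand side is negative by (W). If $t=0$, it is negative because the non-zero vector $u$ is then supported in $M_x$, where no coordinate of $d$ vanishes.
\end{proof}

At the diagonal points of a body other than the cube, one small coordinate of $d$ may have the wrong sign.

\begin{lemma}\label{lem:diagonal}
Let $\B\in\SU^n$ with $\rho_\B>1$, let $x\in\partial\B$ with $M_x=[n]$, and let $j\in[n]$ and $m>0$. Suppose that $d_ix_i<0$ and $|d_i|\gs m$ for all $i\neq j$, and that $|d_j|<(\rho_\B-1)m$. Then $d$ illuminates $x$.
\end{lemma}

\begin{proof}
Let $u$ be an outer normal at $x$, and put $\sigma=\sum_{i\neq j}|u_i|$. Since $\pm e_j\in\B$ and all $|x_i|$ equal $1/\rho_\B$, we have $|u_j|\ls\langle x,u\rangle=(|u_j|+\sigma)/\rho_\B$. So $|u_j|\ls\sigma/(\rho_\B-1)$, which in particular forces $\sigma>0$. By \eqref{eq:sign}, $\langle d,u\rangle\ls|d_j||u_j|-m\sigma<0$.
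\end{proof}

\begin{note}
Both lemmas rest on earlier ideas. The proof of Lemma \ref{lem:weight} is Tikhomirov's argument for $d\in\{-1,0,1\}^n$ (see \cite[Lemmas 3, 4 and Proposition 10]{Tikhomirov}), run with arbitrary weights $|d_i|$. The case of a single dominant coordinate is \cite[Lemma 12]{SV}. Lemma \ref{lem:diagonal} is a dual form of the last step in the proof of \cite[Theorem 23]{SV}; see also \cite[Lemma 7]{Tikhomirov} and \cite[Lemma 2.7]{RSS}.
\end{note}

\subsection{Comparing with the earlier approaches}\label{subsec:compare}

The directions used in \cite{SV} and \cite{RSS} have one large coordinate and $n-1$ small ones. One then has to select a large coordinate for each of the $2^n$ sign vectors, in such a way that every non-empty partial choice of signs extends to a sign vector whose large coordinate is among the prescribed ones. This property, called \emph{deep illumination}, is achieved in \cite[Proposition 14]{SV} through Gray codes or through a recursion on $n$. A case analysis of the recursive set \cite[Lemma 24]{SV} then shows that one pair can be spared. The construction in \cite[Proposition 3.1]{RSS} takes the family of Sun and Vritsiou in dimension $n-1$ as its input.

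Condition (W), however, allows any number of large coordinates, so there is no need to select one. We simply let each coordinate after the first be large when its sign agrees with that of the first, and small otherwise. This gives the product set
\[
\PP=\{1\}\times\{-\delta,\,2\}^{n-1}
\]
and its negative. With this choice, which is the new ingredient, both combinatorial steps of \cite{SV} drop out. For a set $\mathcal A$ of vectors, write $\pm\mathcal A=\mathcal A\cup(-\mathcal A)$.

\medskip

\noindent{\bf Theorem B.} Let $n\gs 2$ and $0<\delta\ls 1/n$. The $2^n$ directions in $\pm\PP$ illuminate every $\B\in\SU^n$.

\medskip

\noindent{\bf Theorem C.} Let $n\gs 3$, let $\B\in\SU^n$ be different from the cube, and let $0<\delta<\min\{1/n,\,\rho_\B-1\}$. Form $\PP'$ from $\PP$ by replacing the two vectors
\[
p=(1,\,2,\,2,\ldots,2),\quad q=(1,\,-\delta,\,2,\ldots,2)
\qquad\text{by the single vector}\qquad
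r=(1,\,\delta,\,2,\ldots,2).
\]
Then $\pm\PP'$ illuminates $\B$. In particular, $\II(\B)\ls 2^n-2$.

\medskip

These correspond to Theorems D and E of \cite{SV}. As there, the directions come in opposite pairs, the first set depends only on $n$, and the second only on $n$ and on the distance to the cube.

We prove Theorem B in Section \ref{sec:one-set}. Section \ref{sec:main} contains the proof of Theorem C, followed by the improvement to $3\cdot 2^{n-2}$. Appendix A, on which nothing else depends, shows that the same two lemmas also give the theorems of \cite{SV} with the very sets of directions used there.

\section{One product set for all bodies}\label{sec:one-set}

\begin{proof}[Proof of Theorem B]
Let $x\in\partial\B$. Both $\B$ and the set of directions are symmetric about the origin, so after replacing $x$ by $-x$ if necessary we may assume that
\begin{equation}\label{eq:first}
x_k<0,\qquad\text{where } k=\min M_x .
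\end{equation}
Define $d=d(x)\in\PP$ by $d_1=1$ and, for $i\gs 2$,
\begin{equation}\label{eq:rule}
d_i=\begin{cases}\ \ 2 & \text{if } x_i=-\|x\|_\infty,\\ -\delta & \text{otherwise.}\end{cases}
\end{equation}
Condition (S) holds by \eqref{eq:rule} at the indices $i\gs 2$ of $M_x$, and by \eqref{eq:first} at the index $1$ if $1\in M_x$. As for (W), the sum $\sum_{j\notin M_x}|d_j|$ is at most $(n-1)\delta<1=d_k$ if $k=1$, and at most $1+(n-2)\delta<2=d_k$ if $k>1$. By Lemma \ref{lem:weight}, $d(x)$ illuminates $x$.
\end{proof}

\section{Illumination results for bodies other than the cube}\label{sec:main}

\subsection{Main theorem: merging two directions}

\begin{proof}[Proof of Theorem C]
As before, it is enough to consider $x\in\partial\B$ satisfying \eqref{eq:first}. Since $d(x)$ illuminates $x$, we may assume that $d(x)\in\{p,q\}$, that is,
\[
x_3=\cdots=x_n=-\|x\|_\infty .
\]
We show that $r$ illuminates $x$. It satisfies (W), because $1+\delta<2$. If $x_2\neq\|x\|_\infty$, it also satisfies (S), and Lemma \ref{lem:weight} applies. If $x_2=\|x\|_\infty$, then \eqref{eq:first} forces $k=1$, so $x$ is a positive multiple of $(-1,1,-1,\ldots,-1)$. In that case Lemma \ref{lem:diagonal} applies with $j=2$ and $m=1$.
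\end{proof}

This completes the proof of the theorem of Sun and Vritsiou.

\subsection{A refinement: many mergers at once}

The same merger can be carried out for half of all choices of the last $n-2$ coordinates. We select them by parity, an idea taken from \cite[Proposition 3.1]{RSS}. Call $v\in\{-\delta,2\}^{n-2}$ \emph{odd} if an odd number of its entries equal $2$.

\begin{theorem}\label{thm:three-quarters}
Let $n$, $\B$ and $\delta$ be as in Theorem C. Form $\PP''$ from $\PP$ by replacing, for every odd $v$, the vectors $(1,2,v)$ and $(1,-\delta,v)$ by $r_v=(1,\delta^2,v)$. Then $\pm\PP''$ illuminates $\B$. In particular, $\II(\B)\ls 3\cdot 2^{n-2}$.
\end{theorem}

\begin{proof}
There are $2^{n-3}$ odd vectors, so $|\PP''|=2^{n-1}-2^{n-3}=3\cdot 2^{n-3}$.

Let $x\in\partial\B$ satisfy \eqref{eq:first}. We may assume that $d(x)=(1,d_2,v)$ with $v$ odd. Then $r_v$ has an entry $2$ at an index in $M_x$, while the absolute values of its entries outside $M_x$ add up to at most $1+(n-2)\delta<2$. So $r_v$ satisfies (W), and Lemma \ref{lem:weight} applies to it unless $x_2=\|x\|_\infty$. In that remaining case $k=1$, and there are two possibilities.
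\begin{itemize}
\item If $M_x=[n]$, then $r_v$ illuminates $x$ by Lemma \ref{lem:diagonal}, with $j=2$ and $m=\delta$.
\item Otherwise pick $j\notin M_x$; note that $j\gs 3$. Change the $j$-th entry of $d(x)$ from $-\delta$ to $2$. This changes the parity, so the new vector lies in $\PP''$, and it still satisfies (S). The absolute values of its entries add up to at least $1+2=3$ on $M_x$, and to at most $2+(n-1)\delta<3$ outside $M_x$. So Lemma \ref{lem:weight} applies.\qedhere
\end{itemize}
\end{proof}

\begin{remark}\textbf{\textit{Opposite pairs and X-rays.}}
Lassak \cite{Lassak} asked whether $2^{n-1}$ pairs of opposite directions suffice for every origin-symmetric body. Theorem B recovers the positive answer given in \cite{SV} for 1-symmetric bodies. The X-ray number $X(K)$ is the least size of a set $\mathcal A$ such that $\pm\mathcal A$ illuminates $K$, and Bezdek and Zamfirescu \cite{BZ} conjectured that $X(K)\ls 3\cdot 2^{n-2}$. As in \cite{SV}, we get $X(\B)\ls 2^{n-1}$ for all $\B\in\SU^n$. If $n\gs 3$ and $\B$ is not the cube, Theorem \ref{thm:three-quarters} gives $X(\B)\ls 3\cdot 2^{n-3}$.
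\end{remark}

\section*{Appendix A}

Theorems D and E of \cite{SV} also specify the shape of the directions. We now derive them in that form from Lemmas \ref{lem:weight} and \ref{lem:diagonal}.

Let $\delta=1/(n+1)$. For $s\in\{-1,1\}^n$, let $\ell(s)$ be the least index $\ell$ such that $s_\ell=s_{\ell+1}=\cdots=s_n$. Let $g(s)$ be the vector whose $i$-th entry is $s_i$ if $i=\ell(s)$, and $\delta s_i$ otherwise. The set $\I^n$ of all $g(s)$ is the recursively defined set of \cite{SV}, written in closed form. Indeed, $\I^2=\{\pm(1,\delta),\pm(\delta,-1)\}$; appending a copy of the last sign leaves the large entry in place, and appending the opposite sign moves it to the new coordinate.

\begin{proposition}[{\cite[Theorems D and 23]{SV}}]
For $n\gs 2$, the set $\I^n$ illuminates every $\B\in\SU^n$. If $n\gs 3$ and $0<\eta<\delta\min\{1,\rho_\B-1\}$, it still illuminates $\B$ after we delete $\pm g(s^*)$, where $s^*=\one-2e_{n-1}$, and alter $\pm g(\one)$ to $\pm(1,\delta,\ldots,\delta,\eta,\delta)$.
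\end{proposition}

\begin{proof}
Let $x\in\partial\B$ and $k=\min M_x$. Call $s$ \emph{suitable} if $s_ix_i<0$ for all $i\in M_x$ and $\ell(s)\in M_x$. Since $(n-1)\delta<1$, Lemma \ref{lem:weight} shows that $g(s)$, altered or not, then illuminates $x$.

Put $s_i=-\sign(x_i)$ for $i\in M_x$, put $s_i=-s_k$ for $i<k$, and fill in the other entries from left to right by $s_i=s_{i-1}$. Then $\ell(s)\gs k$, and $s_i\neq s_{i-1}$ can happen only for $i\in M_x$. Hence $s$ is suitable, which proves the first assertion.

For the second we may assume that $s=\pm s^*$, so that $n-1,n\in M_x$. If $M_x=[n]$, one of the two altered directions illuminates $x$ by Lemma \ref{lem:diagonal}, with $j=n-1$ and $m=\delta$. Otherwise reverse the sign of $s$ at one index outside $M_x$. The new sign vector is not $\pm s^*$, and it is suitable because its last two entries still differ.
\end{proof}

\end{document}
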